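\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\arr}[1]{\stackrel{#1}{\to}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{The growth rate of blowup Ramsey numbers depends on the ground graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The blowup Ramsey number $B(G\arr{r}H;t)$ is the least $n$ for which every $r$-colouring of the $n$-blowup of $G$ contains a monochromatic canonical $t$-blowup of $H$. It grows exponentially in $t$. Fox, Luo and Wigderson gave an upper bound on the base of the exponential which does not involve $G$, and Gir\~ao and Hancock showed that the factor in front of it must involve $G$. We prove that the base itself depends on $G$. For two colours and $H=K_h$ with $h$ large, it is at most $4^h$ when $G$ is a large complete graph, but at least $h^{ch}$ for a suitable $K_{h+1}$-free graph $G$. The colouring we use comes from Gaussian vectors whose inner products are twisted by anticommuting matrices.

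We also show that forests behave very differently. For a forest the base is at most $r$ for every $G$, which is asymptotically best possible. Moreover, there is a single-exponential upper bound with no dependence on $G$ at all, which answers a question of Gir\~ao and Hancock.
\end{abstract}

\maketitle

\section{Growth rates of blowup Ramsey numbers}

Let $G$ and $H$ be graphs. As usual, $G\arr{r}H$ means that no $r$-colouring of $E(G)$ avoids a monochromatic $H$. In the \emph{blowup} $G[n]$, each vertex $v$ of $G$ becomes an independent set $\overline v$ of size $n$, and each edge $uv$ becomes the complete bipartite graph between $\overline u$ and $\overline v$. A \emph{canonical} copy of $H[t]$ in $G[n]$ is obtained by taking a copy of $H$ in $G$ and choosing $t$ vertices from $\overline v$ for each of its vertices $v$. When $G\arr{r}H$, the \emph{blowup Ramsey number} $B(G\arr{r}H;t)$ is the least $n$ for which every $r$-colouring of $E(G[n])$ has a monochromatic canonical $H[t]$. We refer to $G$ as the \emph{ground graph}.

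These numbers were defined by Souza~\cite{Souza}, who proved that they are exponential in $t$. The main quantity attached to them is therefore the \emph{growth rate}
\[
\rho_r(G,H)=\limsup_{t\to\infty}B(G\arr{r}H;t)^{1/t}.
\]
Souza's lower bound comes from a uniformly random colouring, and is the same for all ground graphs.

\begin{theorem}[Souza~\cite{Souza}]\label{thm:souza}
If $G\arr{r}H$ and $H$ has average degree $d$, then $\rho_r(G,H)\ge r^{d/2}$.
\end{theorem}

His upper bound did involve $G$, and he conjectured that $B(G\arr{r}H;t)\le c^t$ for some $c=c(H,r)$. Fox, Luo and Wigderson proved this up to a constant factor.

\begin{theorem}[Fox--Luo--Wigderson~\cite{FLW}]\label{thm:FLW}
For every $H$ and $r$ there is $b=b(H,r)$ such that, whenever $G\arr{r}H$, we have $B(G\arr{r}H;t)\le a\,b^t$ for some $a=a(G,H,r)$ and all $t$.
\end{theorem}

Gir\~ao and Hancock~\cite{GH} then showed that the factor $a$ cannot be removed. For a large class of graphs $H$, including all cliques on at least three vertices, $B(G\arr{r}H;2)$ is unbounded as a function of $G$.

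Their result concerns a fixed $t$ and says nothing about $\rho_r(G,H)$. Indeed, the picture suggested by Theorems~\ref{thm:souza} and~\ref{thm:FLW}, and described in~\cite{FLW}, is that the ground graph is irrelevant to the exponential rate of growth. Later work on the underlying density problem~\cite{FWZ,GHW} gives estimates which again make no reference to $G$. To our knowledge, no two ground graphs for the same $H$ were known to have different growth rates.

Our main result is that the growth rate does depend on the ground graph, and that even its logarithm can change by an arbitrarily large factor.

\begin{theorem}\label{thm:two}
There is $c>0$ such that for every sufficiently large $h$ there are graphs $G_1$ and $G_2$ with $G_1\arr{2}K_h$, $G_2\arr{2}K_h$ and
\[
\rho_2(G_1,K_h)\le 4^h,\qquad \rho_2(G_2,K_h)\ge h^{ch}.
\]
\end{theorem}

In particular, the constant $b(K_h,2)$ in Theorem~\ref{thm:FLW} has to be superexponential in $h$. The random colouring of Theorem~\ref{thm:souza} gives the right order of $\log\rho_2$ for $G_1$ but not for $G_2$.

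One might suspect that $G_2$ has to be only barely Ramsey for $K_h$. This is not so: it can be Ramsey for as many colours as we like. The full statement, of which Theorem~\ref{thm:two} is a special case, is as follows.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold for all $r\ge2$ and $h\ge Cr$.
\begin{enumerate}[\upshape(i)]
\item If $G$ is a sufficiently large complete graph, then for all large $t$,
\[
B(G\arr{r}K_h;t)\le r^{rht}.
\]
\item For every $q\ge r$ there is a $K_{h+1}$-free graph $G$ with $G\arr{q}K_h$ such that for all large $t$,
\[
B(G\arr{r}K_h;t)\ge (h/r)^{crht}.
\]
\end{enumerate}
\end{theorem}

Thus the two growth rates are different as soon as $h$ exceeds a fixed power of $r$. We prove part (ii) in Section~\ref{sec:lower} and part (i) in Section~\ref{sec:upper}. Section~\ref{sec:forests} deals with forests, where the ground graph has very little influence.

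The colouring in part (ii) is geometric. Random geometric graphs were used by Ma, Shen and Xie~\cite{MSX} to improve lower bounds for off-diagonal Ramsey numbers; see~\cite{HMS} for a Gaussian version and~\cite{CP} for more colours. In those graphs, one colour becomes less likely to form cliques at the expense of the other. We need all the colours to lose at once. We arrange this by solving, with anticommuting matrices, a system of constraints which has no solution in signs. This device is familiar from the magic square of Mermin and Peres in quantum mechanics~\cite{Mermin}.

\subsection{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:lower}\hfill\\
We begin with an outline for two colours. Give each vertex of $G[n]$ a Gaussian vector in $\R^D$, and colour each edge by the sign of the inner product of its ends. It is hard for all the edges of a $K_k[t]$ to be negative. The sum of the $kt$ vectors has non-negative squared length, and for a suitable $D$ this forces the inner products to be much smaller in absolute value than is typical. Each edge then costs a power of $k$ in probability, rather than a factor of $2$. Of course, nothing of the kind is true for the positive colour.

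We would therefore like to reverse the rule on some edges of $G$, so that every $K_h$ in $G$ contains a $K_k$ with the original rule and a $K_k$ with the reversed one, where $k=\lfloor h/2\rfloor$. This cannot be done, precisely because $G\arr{2}K_h$. Instead we attach to each edge of $G$ an orthogonal matrix $R$, and use the sign of $\ip{x}{Ry}$. Every $K_h$ will contain the two required cliques after a change of basis in each of its vertex classes. The change of basis varies from one $K_h$ to another, so there is no conflict with the Ramsey property of $G$.

We construct $G$ in Stage 1, prove the probability estimate in Stage 2, and define the colouring in Stage 3. Throughout, let
\[
k=\lfloor h/2\rfloor,\qquad s=\lfloor r/2\rfloor,\qquad u=(s/k)^{1/3}.
\]
We take $C$ large enough that $h\ge Cr$ implies $111u\le\sqrt u$.

\medskip
{\bf Stage 1: the ground graph.}

Given a finite set $L$, an \emph{$L$-graph} is a finite graph with a linear order on its vertices and a label from $L$ on each edge. Copies of $L$-graphs are induced and preserve the order and the labels. We use the following case of the Ne\v set\v ril--R\"odl theorem on ordered relational structures with forbidden irreducible substructures.

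\begin{theorem}[Ne\v set\v ril--R\"odl~\cite{NR1,NR2}]\label{thm:NR}
Let $\mathcal F$ be a family of complete $L$-graphs, and let $F$ be an $L$-graph containing no member of $\mathcal F$. For every $\ell\in L$ and $q\in\mathbb N$, there is an $L$-graph $F'$ containing no member of $\mathcal F$ with the following property. For every $q$-colouring of $E(F')$, there is a copy of $F$ in $F'$ in which all edges labelled $\ell$ have the same colour.
\end{theorem}

Choose $N$ with $K_N\arr{q}K_k$, and let $L$ be the set of pairs from $[N]$. For each $k$-set $A=\{a_1<\dots<a_k\}\subseteq[N]$, define a complete $L$-graph $P_A$ on vertices $v_1<\dots<v_h$ as follows.
\begin{itemize}
\item For $1\le i<j\le k$, the edge $v_iv_j$ has label $\{a_i,a_j\}$.
\item For $1\le i<j\le k$, the edge $v_{k+i}v_{k+j}$ has label $\{a_{k+1-i},a_{k+1-j}\}$.
\item Every other edge has label $\{a_1,a_2\}$.
\end{itemize}
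We call $\{v_1,\dots,v_k\}$ the \emph{increasing half} and $\{v_{k+1},\dots,v_{2k}\}$ the \emph{decreasing half} of $P_A$. In each half, the vertices are indexed by the elements of $A$, in increasing or decreasing order respectively, and an edge is labelled by the indices of its ends.

\begin{lemma}\label{lem:ground}
There is a $K_{h+1}$-free $L$-graph $G$ such that $G\arr{q}K_h$ and every $K_h$ in $G$ is a copy of some $P_A$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of all complete $L$-graphs on $h+1$ vertices, together with all complete $L$-graphs on $h$ vertices other than the $P_A$. Let $F$ be the disjoint union of the $P_A$, ordered one after another. Then $F$ contains no member of $\mathcal F$. Starting from $F$, apply Theorem~\ref{thm:NR} once for each label, each time to the result of the previous application. Let $G$ be the final $L$-graph. It contains no member of $\mathcal F$, so it only remains to check that $G\arr{q}K_h$.

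Given a $q$-colouring of $E(G)$, go back through the applications in reverse order. This gives a copy of $F$ in which the colour of an edge is determined by its label, and hence a $q$-colouring of the pairs from $[N]$. By the choice of $N$, all pairs from some $k$-set $A$ receive the same colour. Every label in $P_A$ is a pair from $A$, so the corresponding copy of $P_A$ is monochromatic.
\end{proof}

{\bf Stage 2: blowups with negative inner products.}

\begin{lemma}\label{lem:gauss}
Let $t$ be sufficiently large in terms of $k$, and let $D$ be an integer with $ukt\le\sqrt D\le2ukt$. Let $X_1,\dots,X_k$ be disjoint sets of size $t$. For $x\in X_1\cup\dots\cup X_k$ and $j\in[s]$, let $z_j(x)$ be independent standard Gaussian vectors in $\R^D$. Let $\mathcal E$ be the event that
\[
|\ip{z_j(x)}{z_j(y)}|\le-\ip{z_1(x)}{z_1(y)}
\]
for all $j\in[s]$ and all $x,y$ lying in different sets $X_i$. Then
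\[
\P(\mathcal E)\le 2(s/k)^{sk^2t^2/54}.
\]
\end{lemma}

\begin{proof}
The vectors $w_i=t^{-1/2}\sum_{x\in X_i}z_1(x)$ are independent standard Gaussians. Hence $Y=\sum_i\|w_i\|^2$ has the $\chi^2$ distribution with $kD$ degrees of freedom, and $\E e^{Y/4}=2^{kD/2}$. By Markov's inequality, $\P(Y>4kD)\le e^{-kD/2}$. Also
\[
kD\ge u^2k^3t^2=(k/s)^{1/3}sk^2t^2\ge\tfrac13\log(k/s)\,sk^2t^2,
\]
and so
\begin{equation}\label{eq:Y}
\P(Y>4kD)\le(s/k)^{sk^2t^2/6}.
\end{equation}

Now suppose that $\mathcal E$ holds and $Y\le4kD$. Expanding $\|\sum_iw_i\|^2\ge0$ gives
\begin{equation}\label{eq:sum}
\sum_{i<i'}\ \sum_{x\in X_i,\,y\in X_{i'}}-\ip{z_1(x)}{z_1(y)}
=-t\sum_{i<i'}\ip{w_i}{w_{i'}}\le\frac{tY}{2}\le2tkD.
\end{equation}
Let $U$ be the union of $\lfloor k/2\rfloor$ of the sets $X_i$, and let $V$ be the union of another $\lfloor k/2\rfloor$ of them. Put $m=|U|=|V|\ge kt/3$ and $M=sm^2$. Let $\xi\in\R^M$ be the vector with entries $\ip{z_j(x)}{z_j(y)}$, for $j\in[s]$, $x\in U$ and $y\in V$. By $\mathcal E$ and~\eqref{eq:sum}, we have $\|\xi\|_1\le2stkD$. We show that this is unlikely by bounding the density of $\xi$.

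Fix $j$ and condition on the vectors $z_j(x)$ with $x\in U$. Let $\Sigma$ be their Gram matrix. The $m$ vectors $(\ip{z_j(x)}{z_j(y)})_{x\in U}$, for $y\in V$, are then independent Gaussians with covariance $\Sigma$. Their joint density is therefore at most $(2\pi)^{-m^2/2}(\det\Sigma)^{-m/2}$.

By Gram--Schmidt orthogonalisation, $\det\Sigma$ is a product of independent $\chi^2$ variables with $D,D-1,\dots,D-m+1$ degrees of freedom. If $Z$ is a $\chi^2$ variable with $\nu>2m$ degrees of freedom, then
\[
\E Z^{-m/2}\le(\E Z^{-m})^{1/2}=\big((\nu-2)(\nu-4)\cdots(\nu-2m)\big)^{-1/2}\le(\nu-2m)^{-m/2}.
\]
Since $D$ is quadratic in $t$ and $m$ is linear in $t$, we have $D-3m\ge D/2$ for large $t$. Thus $\E(\det\Sigma)^{-m/2}\le(D/2)^{-m^2/2}$. Removing the conditioning and using independence for different $j$, we find that the density of $\xi$ is everywhere at most $(\pi D)^{-M/2}$.

An $\ell_1$-ball of radius $R$ in $\R^M$ has volume $(2R)^M/M!\le(2eR/M)^M$. Consequently
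\[
\P(\|\xi\|_1\le2stkD)\le\left(\frac{4e\,tk\sqrt D}{\sqrt\pi\,m^2}\right)^{M}
\le\left(\frac{72e}{\sqrt\pi}\,u\right)^M\le(111u)^M\le u^{M/2}.
\]
As $M\ge sk^2t^2/9$, the right-hand side is at most $(s/k)^{sk^2t^2/54}$. Together with~\eqref{eq:Y}, this proves the lemma.
\end{proof}

{\bf Stage 3: the colouring of $G[n]$.}

Let $G$ be given by Lemma~\ref{lem:ground}, let $t$ be large, and put
\[
n=\big\lfloor(k/s)^{skt/60}\big\rfloor.
\]
Since $N$ does not depend on $t$, we may choose a multiple $D$ of $2^N$ with $ukt\le\sqrt D\le2ukt$. There are symmetric orthogonal $D\times D$ matrices $\Gamma_1,\dots,\Gamma_N$ with
\begin{equation}\label{eq:anti}
\Gamma_a\Gamma_b=-\Gamma_b\Gamma_a\qquad\text{for all }a\ne b.
\end{equation}
Indeed, we can use the standard choice
\[
\Gamma_a=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(a-1)}\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_{D/2^a}.
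\]

Give each vertex $x$ of $G[n]$ standard Gaussian vectors $g_1(x),\dots,g_s(x)$ in $\R^D$, all independently. Let $vw$ be an edge of $G$ with $v<w$, and let its label be $\{a,b\}$ with $a<b$. For $x\in\overline v$, $y\in\overline w$ and $j\in[s]$, define
\[
f_j(x,y)=\ip{g_j(x)}{\Gamma_a\Gamma_b\,g_j(y)}.
\]
The edge $xy$ receives the colour $(j,\sigma)$, where $j$ maximises $|f_j(x,y)|$ and $\sigma\in\{+,-\}$ is the sign of $f_j(x,y)$. This is almost surely well defined, and it uses $2s\le r$ colours.

\begin{claim}\label{claim:colour}
Fix a copy of $K_h$ in $G$ and a colour $(j,\sigma)$. The probability that the blowup of this copy contains a canonical $K_h[t]$ in colour $(j,\sigma)$ is at most $2n^{kt}(s/k)^{sk^2t^2/54}$.
\end{claim}

\begin{proof}
The copy is some $P_A$. Consider its increasing half if $\sigma=-$, and its decreasing half if $\sigma=+$. For a vertex $v$ of this half, let $a(v)\in A$ be its index, and put
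\[
z_i(x)=\Gamma_{a(v)}g_i(x)\qquad\text{for }x\in\overline v\text{ and }i\in[s].
\]
The matrices are orthogonal, so these are again independent standard Gaussian vectors.

Let $v<w$ belong to the half, and let $x\in\overline v$ and $y\in\overline w$. In the increasing half we have $a(v)<a(w)$. Since $\Gamma_{a(v)}$ is symmetric,
\[
f_i(x,y)=\ip{g_i(x)}{\Gamma_{a(v)}\Gamma_{a(w)}g_i(y)}=\ip{z_i(x)}{z_i(y)}.
\]
In the decreasing half we have $a(w)<a(v)$, and by~\eqref{eq:anti},
\[
f_i(x,y)=\ip{g_i(x)}{\Gamma_{a(w)}\Gamma_{a(v)}g_i(y)}=-\ip{z_i(x)}{z_i(y)}.
\]
In both cases, if $xy$ has colour $(j,\sigma)$, then
\[
|\ip{z_i(x)}{z_i(y)}|\le-\ip{z_j(x)}{z_j(y)}\qquad\text{for all }i\in[s].
\]
So a canonical $K_h[t]$ in this colour gives $t$-subsets of the $k$ classes of the half for which the event of Lemma~\ref{lem:gauss} holds, with $j$ in the role of $1$. There are at most $n^{kt}$ choices for these subsets, and the claim follows.
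\end{proof}

By Claim~\ref{claim:colour}, the probability that there is a monochromatic canonical $K_h[t]$ is at most
\[
2r\,|V(G)|^h\,(k/s)^{sk^2t^2(1/60-1/54)},
\]
which tends to $0$ as $t\to\infty$. Hence $B(G\arr{r}K_h;t)\ge(k/s)^{skt/60}$ for all large $t$. Finally, $k/s\ge h/(2r)\ge\sqrt{h/r}$ and $sk\ge rh/9$, so part (ii) holds with $c=1/1080$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:upper}\hfill\\
We cannot simply quote the Erd\H os--Szekeres bound for $K_{ht}$, since each part of a canonical copy has to lie inside one class. We run their argument on $t$ vertices at a time instead, and use the fact that we can afford to discard most of the classes.

\begin{lemma}\label{lem:step}
For all $r\ge2$, $\varepsilon>0$ and $m'\in\mathbb N$, there are $m$ and $a$ with the following property. Let $U_0,\dots,U_m$ be disjoint non-empty sets with $|U_0|\ge at$, and let the edges between $U_0$ and the other sets be $r$-coloured. Then there are a $t$-set $X\subseteq U_0$, a colour, and $m'$ indices $j\in[m]$, such that for each of these indices at least $r^{-(1+\varepsilon)t}|U_j|$ vertices of $U_j$ are joined to all of $X$ in that colour.
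\end{lemma}

\begin{proof}
Choose $\ell$ with $(\varepsilon\ell-1)/(1+\varepsilon)\ge m'$, and put $m=r\ell$ and $a=2r^{m+\ell}$. For each $x\in U_0$ and $j\in[m]$, record a most common colour on the edges from $x$ to $U_j$. Some set $A$ of at least $r^{-m}|U_0|$ vertices have the same record. In this record one colour, say red, appears on a set $J$ of $\ell$ indices.

For $y\in\prod_{j\in J}U_j$, let $d(y)$ be the number of vertices of $A$ joined in red to every coordinate of $y$. The average of $d(y)$ is at least $r^{-\ell}|A|\ge2t$. For a $t$-set $X\subseteq A$, let $\beta_j(X)$ be the proportion of $U_j$ joined in red to all of $X$. Double counting and convexity give
\[
\E_X\prod_{j\in J}\beta_j(X)=\binom{|A|}{t}^{-1}\E_y\binom{d(y)}{t}\ge(2r^{\ell})^{-t}\ge r^{-(\ell+1)t}.
\]
Fix an $X$ for which the product is at least this large. Every factor is at most $1$, so at most $(\ell+1)/(1+\varepsilon)$ factors are smaller than $r^{-(1+\varepsilon)t}$. This leaves at least $m'$ indices.
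\end{proof}

Let $n=r^{rht}$, $\varepsilon=1/h$ and $p=r(h-1)$, and consider an $r$-colouring of $G[n]$. We apply Lemma~\ref{lem:step} $p$ times, starting from the classes of $G[n]$. After each application we keep only the $m'$ common neighbourhoods that it provides. If the complete graph $G$ is large enough in terms of $r$ and $h$, the values of $m'$ can be chosen so that one set is left at the end. Every set that occurs has size at least
\[
n\,r^{-(1+\varepsilon)pt}=r^{rt/h},
\]
so the size condition of the lemma holds when $t$ is large.

Let $X_1,\dots,X_p$ be the $t$-sets produced, and let $X_{p+1}$ be a $t$-subset of the last remaining set. These sets lie in different classes, and for each $i\le p$, all edges from $X_i$ to later sets have the same colour. Some $h-1$ of the sets $X_1,\dots,X_p$ share this colour. Together with $X_{p+1}$, they form a monochromatic canonical $K_h[t]$. \qed

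\section{Forests}\label{sec:forests}

Gir\~ao and Hancock~\cite{GH} proved that if $T$ is a forest, then $B(G\arr{r}T;t)$ has an upper bound which does not depend on $G$. Their bound is doubly exponential in $t$, and they asked the following.

\begin{problem}[Gir\~ao--Hancock~\cite{GH}]
For a forest $T$, is $B(G\arr{2}T;t)\le2^{O(t)}$, with an implied constant that does not depend on $G$?
\end{problem}

We show that the answer is yes, for any number of colours. In other words, Souza's conjecture is true for forests. We also find the best bound on the growth rate that holds for all forests.

\begin{theorem}\label{thm:forest}
Let $T$ be a forest and let $r\ge2$.
\begin{enumerate}[\upshape(i)]
\item There is $C=C(T,r)$ such that $B(G\arr{r}T;t)\le C^t$ for every $G$ with $G\arr{r}T$ and every $t\in\mathbb N$.
\item If $G\arr{r}T$, then $\rho_r(G,T)\le r$.
\end{enumerate}
\end{theorem}

Combining part (ii) with Theorem~\ref{thm:souza}, we see that a tree $T$ on $h$ vertices satisfies
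\[
r^{1-1/h}\le\rho_r(G,T)\le r
\]
for every ground graph $G$. So for large trees, in contrast with large cliques, all ground graphs have almost the same growth rate. Earlier methods~\cite{FLW,GHW} bound $\rho_r(G,T)$ by a quantity that depends on $T$.

\subsection{Proof of Theorem~\ref{thm:forest}}\hfill\\
Let $h=|V(T)|$, and fix a root in each component of $T$. Both parts use the following embedding lemma.

\begin{lemma}\label{lem:embed}
Let $0<p\le1$, and let $U_v$, for $v\in V(T)$, be disjoint vertex sets in a graph, each of size at least $2ht^2p^{-t-h}$. Suppose that whenever $w$ is a child of $v$, every vertex of $U_v$ has at least $p|U_w|$ neighbours in $U_w$. Then there are $t$-sets $X_v\subseteq U_v$ forming a copy of $T[t]$.
\end{lemma}

\begin{proof}
We work down from the roots. Suppose that $X_v$ is to be chosen from a set $A\subseteq U_v$ with $|A|\ge t^2p^{-h}$, and let $w_1,\dots,w_k$ be the children of $v$, where $k<h$. It suffices to find $t$ vertices of $A$ with at least $p^t|U_{w_j}|/(2h)$ common neighbours in each $U_{w_j}$. Indeed, these common neighbourhoods have size at least $t^2p^{-h}$, so we can continue inside them.

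For $X\in A^t$, let $\beta_j(X)$ be the proportion of $U_{w_j}$ adjacent to every entry of $X$. For $y\in\prod_jU_{w_j}$, let $\alpha(y)$ be the proportion of $A$ adjacent to every entry of $y$. Define $\alpha_j(y)$ in the same way, but ignoring $y_j$. Taking $X$ and $y$ uniformly at random, put
\[
Z=\E_X\prod_i\beta_i(X)=\E_y\,\alpha(y)^t,\qquad Z_j=\E_X\prod_{i\ne j}\beta_i(X)=\E_y\,\alpha_j(y)^t.
\]
The degree condition gives $\E_{y_j}\alpha(y)\ge p\,\alpha_j(y)$, so $Z\ge p^tZ_j$ by Jensen's inequality. Hence the tuples $X$ with $\beta_j(X)<p^t/(2h)$ contribute at most $Z/(2h)$ to $Z$.

We also have $Z^{1/t}\ge\E_y\alpha(y)\ge p^h$. The tuples with a repeated entry therefore contribute at most
\[
\binom t2\frac{\E_y\,\alpha(y)^{t-1}}{|A|}\le\frac{t^2Z^{1-1/t}}{2|A|}\le\frac Z2.
\]
As $k<h$, these contributions add up to less than $Z$. So some $X$ has distinct entries and satisfies $\beta_j(X)\ge p^t/(2h)$ for all $j$.
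\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}(ii)]
Let $0<\varepsilon<1/(2hr)$, and consider an $r$-colouring of $G[n]$. We use the multicolour cylinder regularity lemma (see~\cite{DLR} and~\cite[Lemma~1]{FLW}). It gives $\beta=\beta(G,r,\varepsilon)>0$ and sets $W_v\subseteq\overline v$ of size at least $\beta n$ such that, for every edge $vw$ of $G$, the pair $(W_v,W_w)$ is $\varepsilon$-regular in every colour. Colour each edge of $G$ by a most common colour of the corresponding pair, and find a copy of $T$ which is, say, red.

Put $p=1/r-\varepsilon$. Working up from the leaves of this copy, let $U_v$ consist of the vertices of $W_v$ with at least $p|U_w|$ red neighbours in $U_w$ for every child $w$ of $v$. By regularity and induction, $|U_v|\ge(1-h\varepsilon)|W_v|\ge\beta n/2$. Lemma~\ref{lem:embed} now gives a red canonical $T[t]$ provided that $n\ge4ht^2p^{-t-h}/\beta$. Thus $\rho_r(G,T)\le1/p$, and we let $\varepsilon\to0$.
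\end{proof}

For part (i) we cannot use the regularity lemma, as the loss would depend on $G$. We replace it with the following lemma. Its proof follows the shrinking strategy of Gir\~ao and Hancock~\cite{GH}. The difference is that we keep track of densities rather than complete bipartite graphs, so that each shrinking step loses only a constant factor.

\begin{lemma}\label{lem:density}
There is $\gamma=\gamma(T,r)>0$ with the following property. If $G\arr{r}T$ and $G[n]$ is $r$-coloured, then there are a copy of $T$ in $G$ and a colour such that the blowup of this copy contains at least $\gamma n^h$ canonical copies of $T$ in that colour.
\end{lemma}

We need the skew version of Bollob\'as's set-pairs inequality, due to Frankl~\cite{Frankl}. It states that if $|A_i|=a$, $|B_i|=b$ and $A_i\cap B_i=\emptyset$ for all $i\in[m]$, and $A_i\cap B_j\ne\emptyset$ whenever $i<j$, then $m\le\binom{a+b}{a}$.

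\begin{proof}[Proof of Lemma~\ref{lem:density}]
List the edges of $T$ as $e_1,\dots,e_m$ so that each edge appears after the edges on the path from it to its root.

A \emph{system} consists of a non-empty set $U_v\subseteq\overline v$ for each $v\in V(G)$, and a list of colours $L(e)$ for each $e\in E(G)$. It is \emph{$\varepsilon$-faithful} if, for every edge $vw$, each colour missing from $L(vw)$ has density at most $\varepsilon$ between $U_v$ and $U_w$. An embedding $\varphi$ of $T$ into $G$ is \emph{$c$-possible} if the colour $c$ is on the list of every edge of $\varphi(T)$. Choose $x_a\in U_{\varphi(a)}$ independently and uniformly for $a\in V(T)$. We write $D_j(\varphi,c)$ for the probability that $x_ax_b$ has colour $c$ for all $ab\in\{e_1,\dots,e_j\}$.

We prove the following statement by induction on $j$.
\begin{quote}
There are $\varepsilon_j,\gamma_j>0$, depending only on $T$ and $r$, such that every $\varepsilon_j$-faithful system has a colour $c$ and a $c$-possible embedding $\varphi$ with $D_j(\varphi,c)\ge\gamma_j$.
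\end{quote}
The lemma is the case $j=m$, applied with $U_v=\overline v$ and with full lists.

For $j=0$, take $\varepsilon_0=1/(2r)$ and $\gamma_0=1$. No list is then empty, so we can colour $G$ from the lists and use $G\arr{r}T$.

Suppose that the statement holds for $j$, and let $e_{j+1}=ab$, where $b$ is a child of $a$. Let $Q$ consist of $b$ and its descendants, and let $P=V(T)\setminus Q$. The edges $e_1,\dots,e_j$ all lie inside $P$. Put
\[
K=r2^h,\qquad\beta=(\gamma_j/2)^K,\qquad\varepsilon_{j+1}=\beta^2\varepsilon_j,\qquad\gamma_{j+1}=\beta^h(\gamma_j/2)^2\varepsilon_{j+1}.
\]
Starting from an $\varepsilon_{j+1}$-faithful system, we repeat the following round for as long as the system remains $\varepsilon_j$-faithful.
\begin{enumerate}
\item Use induction to find a $c$-possible $\varphi$ with $D_j(\varphi,c)\ge\gamma_j$, and put $v=\varphi(a)$.
\item Let $U'$ be the set of $x\in U_v$ for which the probability defining $D_j(\varphi,c)$, conditioned on $x_a=x$, is at least $\gamma_j/2$. Then $|U'|\ge\gamma_j|U_v|/2$.
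\item Let $W$ be the set of vertices $\psi(b)$, where $\psi$ ranges over the $c$-possible embeddings which agree with $\varphi$ on $P$. If colour $c$ has density more than $\varepsilon_{j+1}$ between $U'$ and $U_w$ for some $w\in W$, then stop.
\item Otherwise, replace $U_v$ by $U'$, and delete $c$ from $L(vw)$ for all $w\in W$.
\end{enumerate}

We claim that no set $U_v$ is replaced more than $K$ times. Consider the rounds with a given vertex $v$ and a given colour $c$, and let $\varphi_1,\varphi_2,\dots$ be their embeddings, in order. Suppose that $i<i'$ and that $\varphi_i(P)$ and $\varphi_{i'}(Q)$ are disjoint. Since $\varphi_i(a)=\varphi_{i'}(a)=v$, the map which agrees with $\varphi_i$ on $P$ and with $\varphi_{i'}$ on $Q$ is an embedding of $T$. Lists only get smaller, so it was $c$-possible in the round of $\varphi_i$. But then $c$ was deleted in that round from the list of the edge $v\varphi_{i'}(b)$, contradicting the choice of $\varphi_{i'}$. The set-pairs inequality now shows that there are at most $2^h$ such rounds, which proves the claim.

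It follows that every $U_v$ always retains at least a proportion $\beta$ of its initial size. A colour missing from a list had density at most $\varepsilon_{j+1}$ either initially or immediately after the round in which it was deleted. Its density therefore never afterwards exceeds $\varepsilon_{j+1}/\beta^2=\varepsilon_j$. So the system stays $\varepsilon_j$-faithful, and since $G$ is finite, the process must eventually stop in step (3).

Let $\psi$ be an embedding that makes it stop. The vertex $b$ lies in none of $e_1,\dots,e_j$, so in the current system
\[
D_{j+1}(\psi,c)\ge\frac{|U'|}{|U_v|}\cdot\frac{\gamma_j}{2}\cdot\varepsilon_{j+1}\ge(\gamma_j/2)^2\varepsilon_{j+1}.
\]
Returning to the initial sets multiplies this probability by at least $\beta^h$, and $\psi$ is $c$-possible for the initial lists as well. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}(i)]
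Given an $r$-colouring of $G[n]$, take the copy of $T$ and the colour, say red, provided by Lemma~\ref{lem:density}. Put $p=\gamma/(2h)$. From the $h$ classes of this copy, repeatedly delete a vertex which lies in fewer than $pn^{h-1}$ of the remaining red canonical copies of $T$. At most $hn\cdot pn^{h-1}=\gamma n^h/2$ copies are destroyed, so the remaining sets $U_v$ have size at least $\gamma n/2\ge pn$.

Each remaining vertex of $U_v$ lies in at least $pn^{h-1}$ remaining copies. It therefore has at least $pn\ge p|U_w|$ red neighbours in $U_w$, for every child $w$ of $v$. By Lemma~\ref{lem:embed},
\[
B(G\arr{r}T;t)\le\big\lceil2ht^2p^{-t-h-1}\big\rceil,
\]
and this is at most $C^t$ for some $C=C(T,r)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:two} and Theorem~\ref{thm:souza} together show that the smallest value of $\log\rho_2(G,K_h)$ over all ground graphs has order $h$. The largest value has order at least $h\log h$, but we have not proved a matching upper bound.

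\begin{problem}
What is the order of magnitude of $\sup_G\log\rho_2(G,K_h)$ as $h\to\infty$?
\end{problem}

Our argument separates the growth rates only for large cliques. It says nothing about the triangle, which is too small to contain both an increasing and a decreasing half. Here it is known that $2\le\rho_2(G,K_3)\le16$ for every ground graph~\cite{FLW,Souza}.

\begin{problem}
Does $\rho_2(G,K_3)$ take the same value for all $G$ with $G\arr{2}K_3$?
\end{problem}

Finally, the two parts of Theorem~\ref{thm:forest} are proved by different methods, and we do not know whether they can be combined.

\begin{problem}
Given a forest $T$, $r\ge2$ and $\varepsilon>0$, is there $a=a(T,r,\varepsilon)$ such that $B(G\arr{r}T;t)\le a(r+\varepsilon)^t$ for all $t$ and all $G$ with $G\arr{r}T$?
\end{problem}

\end{document}
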